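\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Cardinality of horofunction boundaries in nilpotent groups}
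\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cayley graph of a virtually nilpotent group of class at most three has countable horofunction boundary if and only if the group is virtually abelian, confirming a conjecture of Bodart and Tashiro for these groups. The same holds in every class for two-generator nilpotent groups that are free nilpotent or metabelian. The proof produces, for an arbitrary generating set, horofunctions whose asymptotic slopes fill an interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The horofunction boundary was introduced by Gromov \cite{Gro} as a compactification of an arbitrary proper metric space. For a Cayley graph it depends on the generating set, and one would like to know which of its features depend only on the group. Finiteness is such a feature: an infinite Cayley graph has finite boundary exactly when the group is virtually cyclic \cite{TY,RY,BRY}. Countability is much less well understood. Its interest comes from Karlsson's observation that a countable boundary contains a finite orbit, and hence yields a virtual homomorphism onto $\Z$; see \cite{TY,BT}.

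Abelian groups have countable boundaries \cite{Dev}. For nilpotent groups the boundary has been studied by Walsh \cite{Wal} and by Bader and Finkelshtein \cite{BF}; see also \cite{FNG} for polygonal metrics on the real Heisenberg group. Bodart and Tashiro \cite{BT} found a continuum of horofunctions for every generating set of the $3$-dimensional Heisenberg group, and for the standard generating set of the free nilpotent group of rank $2$ and class $3$. They conjectured \cite[Conjecture 1(a)]{BT} that \emph{the boundary of a Cayley graph is countable if and only if the group is virtually abelian}.

In this paper we prove their conjecture for all virtually nilpotent groups of class at most three, and for two families of unbounded class. The results have the following features:

\begin{itemize}
\item \emph{Arbitrary generators:} nothing is assumed about the generating set, and finite extensions are allowed.
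\item \emph{Linear separation:} the horofunctions we construct remain distinct modulo bounded, and even sublinear, functions.
\item \emph{No distance formula:} we use neither an expression for the word metric nor a Lie group metric at bounded distance from it.
\end{itemize}

\subsection{Main results}
Let $G$ be a group with a finite symmetric generating set $S$, and let $|g|$ denote word length. The \emph{horofunction boundary} $\partial(G,S)$ is the set of pointwise limits of the functions
\[
g\mapsto |x_ng|-|x_n|,\qquad\text{where } x_n\in G,\ |x_n|\to\infty .
\]
We write $b_1$ for the first Betti number.

\begin{theorem}\label{thm:dichotomy}
Suppose that $G$ has a nilpotent subgroup of finite index and of class at most $3$. For every $S$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $G$ is virtually abelian, and $\partial(G,S)$ is countable.
\item $G$ is not virtually abelian, and $\partial(G,S)$ has the cardinality of the continuum.
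\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ranktwo}
Suppose that $G$ has a non-abelian torsion-free nilpotent subgroup $N$ of finite index, with $b_1(N)=2$, which is either metabelian or free nilpotent. Then $\partial(G,S)$ has the cardinality of the continuum for every $S$.
\end{theorem}

Theorem \ref{thm:ranktwo} applies, for example, to the filiform groups $\Z^d\rtimes\Z$, $d\ge2$, given by a single unipotent Jordan block. It also applies to every $N$ of class $4$ with $b_1(N)=2$, since such a group is metabelian. In both theorems the continuum comes from the following statement.

\begin{theorem}\label{thm:slopes}
Let $G$ be as in Theorem \ref{thm:dichotomy}(b) or Theorem \ref{thm:ranktwo}. For every $S$ there are $a,b\in G$ such that the set of \emph{slopes}
\[
\Big\{\limsup_{k\to\infty}\tfrac1k\,h(a^{-k}b^k)\ :\ h\in\partial(G,S)\Big\}
\]
contains a non-degenerate interval.
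\end{theorem}

\begin{corollary}\label{cor:reduced}
For these groups and every $S$, the \emph{reduced boundary}, that is, $\partial(G,S)$ modulo bounded functions, has the cardinality of the continuum.
\end{corollary}

\begin{remarks*}\mbox{}
\begin{enumerate}[leftmargin=*]
\item The Heisenberg groups $H_{2d+1}(\Z)$ have only countably many Busemann points, i.e.\ limits of geodesic rays \cite[Theorem A]{BT}. So each of their Cayley graphs has a continuum of horofunctions that are not at bounded distance from any Busemann point.
\item We do not prove the conjecture in full. Among virtually nilpotent groups, our argument leaves open those with $b_1(N)\geq3$ and class at least $4$, and those with $b_1(N)=2$ and class at least $5$ that are neither metabelian nor free nilpotent. It says nothing about groups of superpolynomial growth. The restrictions on $N$ are used in Lemma \ref{lem:growth}, Proposition \ref{prop:correct} and Claim \ref{clm:small}.
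\end{enumerate}
\end{remarks*}

\subsection*{Slack}
Word length in $G$ is bounded below by a polyhedral norm on the abelianization of $N$. We select an edge $[X,Y]$ of the unit ball whose endpoints do not commute, and the linear functional $\theta$ supporting it. The \emph{slack} of $x\in N$ is
\[
\sigma(x)=|x|-\theta(x)\ \ge 0 .
\]
There are $a,b\in N$, pointing in the directions $X$ and $Y$, whose positive powers have bounded slack. A product of boundedly many such powers is therefore a geodesic up to a bounded error. We compute horofunctions along sequences of these products. After rescaling, the products converge to piecewise linear paths in the graded Lie group of $N$, which we call \emph{staircases}.

\subsection*{An example}
Take the Heisenberg group with its standard generators $a,b$, and let $x_n=a^nb^{\tau n}$. The element $x_na^{-k}b^k$ encloses about $\tau kn$ more area than any monotone path with the same projected endpoint. One can gain this area by overshooting by $k$ along the second side, or by $\tau k$ along the first. The slope of the limiting horofunction is $2\min(1,\tau)$, and it varies continuously with $\tau$.

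In higher class the cheap detour along the first side can be unavailable, because it disturbs other coordinates that cannot be restored. Two sides then no longer suffice.

\subsection{About the proof}
We need a staircase with two competing properties. It should end on the boundary of the set reachable by monotone paths, so that displacing its endpoint has a cost. It should also have so many sides that small detours along it can move the endpoint in every direction.

We obtain both by adding one very short side at a time. A side that supplies a new direction of variation also supplies a new linear functional. That functional certifies that one more turn can be made while staying on the boundary. When all directions are present, we add a last side of length $\tau$ and consider the slope $s(\tau)$ of the resulting horofunction. We show that $s(\tau)\to0$ as $\tau\to0$, that $s$ takes a positive value, and that $s$ has no upward jumps.

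\subsection{Organization of the paper}
In \S\ref{sec:prelim} we fix notation for nilpotent groups and recall the polytope of a generating set. In \S\ref{sec:slack} we show that geodesics of small slack follow monotone paths. The staircases are constructed in \S\ref{sec:stairs}, which takes place entirely in a Lie group. In \S\ref{sec:correct} we return to the discrete group and show how to move the endpoint of a word exactly. These ingredients are combined in \S\ref{sec:slopes}. Virtually abelian groups are treated in the appendix.

\section{Preliminaries}\label{sec:prelim}

Until the appendix, $N$ is a non-abelian torsion-free nilpotent subgroup of finite index in $G$, of class $c$. Passing to the normal core does not change its Malcev Lie algebra $\fn$, so we take $N$ to be normal. We assume that either $c\le3$, or $b_1(N)=2$ and $\fn$ is metabelian or free nilpotent. The letter $C$ denotes constants that may change from line to line.

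\subsection{Rescaling}
We identify $N$ with a subset of $\fn$ by the logarithm, so that multiplication is given by the Baker--Campbell--Hausdorff formula. Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be the lower central series and put $N_j=N\cap\fn_j$. Choose complements $\fn_j=V_j\oplus\fn_{j+1}$, and a Euclidean norm $\|\cdot\|$ for which they are orthogonal. The projection $\pi:N\to V_1$ is a homomorphism.

The associated graded Lie algebra $\fg$ is the same vector space with the bracket that keeps only the $V_{i+j}$-component of $[V_i,V_j]$. We denote its group law by $*$. Brackets refer to $\fg$ unless written $[\,,]_\fn$. We write $\Ad_p$, with a Latin letter, for conjugation in the group $\fn$, and $\Ad_\gamma$, with a Greek letter, for conjugation in $(\fg,*)$.

Let $\delta_t$ act on $V_j$ as multiplication by $t^j$. The rescaled product
\[
x\cdot_n y=\delta_{1/n}(\delta_nx\cdot\delta_ny)
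\]
is polynomial in $x$, $y$ and $1/n$, and equals $x*y$ at $1/n=0$. Since $x\cdot_n0=x$, on bounded sets we have
\begin{equation}\label{eq:rescale}
x\cdot_ny=x*y+O(\|y\|/n).
\end{equation}
We use two standard estimates \cite{Gui}. First, $\delta_{1/n}p$ stays bounded when $p\in N$ and $|p|=O(n)$. Second, $|f^m|=O(|m|^{1/j})$ for fixed $f\in N_j$.

The \emph{lift} of a Lipschitz curve $\alpha$ in $V_1$ with $\alpha(0)=0$ is the path $\gamma$ in $(\fg,*)$ that starts at the identity and satisfies $\gamma^{-1}\dot\gamma=\dot\alpha$. The next lemma is a form of the approximation underlying \cite{Pan,BLD}.

\begin{lemma}\label{lem:lifts}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Let $p_0=1,p_1,\dots,p_m\in N$, with $m=O(n)$ and all $p_l^{-1}p_{l+1}$ in a fixed finite set. Let $\gamma$ be the lift of the polygon passing through $\pi(p_l)/n$ at time $l/n$. Then $\delta_{1/n}p_l=\gamma(l/n)+O(1/n)$.
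\item Lifts of curves $\alpha,\alpha'$ of bounded speed and duration satisfy $\sup\|\gamma-\gamma'\|\le C\sup\|\alpha-\alpha'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a step $s=p_l^{-1}p_{l+1}$ we have $\delta_{1/n}s=\pi(s)/n+O(n^{-2})$. So \eqref{eq:rescale} gives $\delta_{1/n}p_{l+1}=\delta_{1/n}p_l*(\pi(s)/n)+O(n^{-2})$. Each of these $O(n)$ errors is subsequently multiplied on the right by a bounded element, which proves (a).

For (b), put $d=\alpha-\alpha'$ and $\eta=\gamma'*d*\gamma^{-1}$. Then
\[
\eta^{-1}\dot\eta=\Ad_\gamma\big(\dot\alpha'+\dot d-\dot\alpha+O(\|d\|)\big)=O(\|d\|),
\]
so $\eta=O(\sup\|d\|)$.
\end{proof}

\subsection{The polytope of a generating set}\label{subsec:polytope}
The following construction is well known; see e.g.\ \cite[\S4]{BRY}. Choose representatives for the cosets of $N$, including $1$. Given a path $g_0,g_1,\dots$ in the Cayley graph, write $g_l=p_lr_l$ with $p_l\in N$ and $r_l$ a representative. We call $(p_l)$ the \emph{walk in $N$} of the path.

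The step $p_l^{-1}p_{l+1}$ depends only on the corresponding oriented edge of the finite Schreier graph of $N\backslash G$. Label that edge by $\pi(p_l^{-1}p_{l+1})$. Let $B\subset V_1$ be the convex hull of the mean labels of the simple cycles. It is a symmetric polytope that spans $V_1$, and its vertices are rational with respect to $\pi(N)$. A path in a finite graph splits into simple cycles and a bounded number of leftover edges, with none left over if it is closed. Hence
\begin{equation}\label{eq:polytope}
\pi(p_j)-\pi(p_i)\in(j-i)B+O(1)\quad(i\le j),\qquad \pi(x)\in|x|B\quad(x\in N).
\end{equation}

The edges of $B$ at any vertex span $V_1$. If every vertex commuted in $\fg$ with its neighbors, then $\fg$, and hence $\fn$, would be abelian. So we may fix an edge of $B$ whose endpoints $X,Y$ satisfy $[X,Y]\ne0$. Let $\theta$ be a linear functional on $V_1$ with $\theta\le1$ on $B$, and with equality exactly on this edge. Put
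\[
Z=Y-X .
\]

\section{Slack of words}\label{sec:slack}

We measure words against the functional $\theta$. The term \emph{slack} is taken from \cite{FLM}, where paths in a hyperbolic surface are measured in the same way against a $1$-Lipschitz function.

\begin{definition}
The \emph{slack} of $x\in N$ is $\sigma(x)=|x|-\theta(\pi(x))$.
\end{definition}

By \eqref{eq:polytope} we have $0\le\sigma(x)\le2|x|$, and clearly $\sigma(xy)\le\sigma(x)+\sigma(y)$.

The vertex $X$ is the mean label of a simple cycle. Suppose that the cycle is based at the coset of $r$ and reads a word $w$ of length $m$. Then $a_0=rwr^{-1}\in N$ satisfies $\pi(a_0)=mX$ and $|a_0^k|\le km+2|r|$ for $k\ge0$. Doing the same for $Y$ and passing to powers, we obtain $a,b\in N$ and an integer $\ell\geq1$ with
\begin{equation}\label{eq:ab}
\pi(a)=\ell X,\qquad\pi(b)=\ell Y,\qquad \sigma(a^k),\ \sigma(b^k)\le C\quad\text{for all }k\ge0 .
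\end{equation}
Let $H=\langle a,b\rangle\le N$, and let $\fh\subset\fg$ be the subalgebra generated by $X$ and $Y$.

A \emph{control} is a measurable function $v:[0,T]\to[0,1]$, considered up to null sets. It determines the path $\gamma_v$ in $(\fh,*)$ that starts at the identity and satisfies
\[
\gamma_v^{-1}\dot\gamma_v=X+vZ=(1-v)X+vY .
\]
The next lemma says that geodesics of small slack follow such paths.

\begin{lemma}\label{lem:shadow}
For each $L$ there is $C$ with the following property. Let $x\in N$ satisfy $|x|\le Ln$, and let $(p_l)$ be the walk in $N$ of a geodesic from $1$ to $x$. Then there is a control $v$ on $[0,|x|/n]$ such that
\[
\|\delta_{1/n}p_l-\gamma_v(l/n)\|\le C\,\frac{\sigma(x)+1}{n}\qquad\text{for all }l .
\]
\end{lemma}

\begin{proof}
Put $K=\sigma(x)+1$. The quantity $j-i-\theta(\pi(p_j)-\pi(p_i))$ is additive along the geodesic and is bounded below by \eqref{eq:polytope}. Its total is $\sigma(x)$, so it is $O(K)$ for all $i\le j$. Since $B$ is a polytope, the distance from $\xi\in B$ to our edge is at most $C(1-\theta(\xi))$. Therefore
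\begin{equation}\label{eq:nearedge}
\pi(p_j)-\pi(p_i)\in(j-i)\big(X+[0,1]Z\big)+O(K).
\end{equation}

Choose a linear functional $\beta$ with $\beta(X)=0$ and $\beta(Y)=1$, and let $\beta_j=\beta(\pi(p_j))$. Then $-CK\le\beta_j-\beta_i\le j-i+CK$ for $i\le j$. The function
\[
f(t)=\max_j\big(\beta_j-\max(j-t,0)\big)
\]
is non-decreasing and $1$-Lipschitz, and $\beta_i\le f(i)\le\beta_i+CK$. Put $v(t)=f'(nt)$. By \eqref{eq:nearedge}, the polygon through the points $\pi(p_l)/n$ stays within $O(K/n)$ of the curve $t\mapsto\int_0^t(X+vZ)$. Now apply Lemma \ref{lem:lifts}.
\end{proof}

\section{Rigid staircases}\label{sec:stairs}

A \emph{staircase} is a control $u:[0,T]\to\{0,1\}$ with finitely many switching times $0<t_1<\dots<t_{m-1}<T$. The $m$ intervals of constancy are its \emph{sides}. For $\tau>0$, let $u^\tau$ be the staircase obtained by switching at time $T$ and adding a side of length $\tau$. Put
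\[
Z_u(t)=\Ad_{\gamma_u(t)}Z,\qquad W(u)=\Span\{Z_u(t):0\le t\le T\}.
\]
Since $[X,Z]=[Y,Z]=[X,Y]$, we have
\begin{equation}\label{eq:Zprime}
Z_u'(t)=\Ad_{\gamma_u(t)}[X,Y].
\end{equation}
Thus $Z_u$ is $C^1$, and it is polynomial on each side. In particular $W(u)$ does not depend on the length of the last side. It lies in $\fh_0=\R Z\oplus[\fh,\fh]$, which is the ideal of $\fh$ generated by $Z$.

\begin{definition}
A staircase $u$ on $[0,T]$ is
\begin{itemize}
\item \emph{full} if $W(u)=\fh_0$;
\item \emph{rigid} if no other control $v$ on $[0,T]$ satisfies $\gamma_v(T)=\gamma_u(T)$;
\item \emph{certified} by $\lambda\in\fg^*$ if the vectors $Z_u(t_i)$ are linearly independent, and the function $\phi=\lambda\circ Z_u$ has simple zeros at the $t_i$, is positive at all other times where $u=1$, and is negative at all other times where $u=0$;
\item \emph{extendable} if, for all small $\tau>0$, $u^\tau$ is rigid and is certified by a functional independent of $\tau$.
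\end{itemize}
\end{definition}

The sign condition on $\phi$ is a strict form of the Pontryagin maximum principle. The goal of this section is the following.

\begin{theorem}\label{thm:staircase}
There is a staircase that is both full and extendable.
\end{theorem}

\subsection{Local and global rigidity}
Our first lemma is a sufficient condition for local optimality, of a kind familiar for bang-bang controls; compare \cite{ASZ}. We include a proof of the form we need.

\begin{lemma}\label{lem:barrier}
Let $u$ be a staircase on $[0,T]$ with at least two sides, certified by $\lambda$. There are $\ep,C>0$ such that for every control $v$ on $[0,T]$ with $\|v-u\|_{L^1}<\ep$, the element $\xi=\gamma_v(T)*\gamma_u(T)^{-1}$ satisfies
\[
\lambda(\xi)\le C\|\xi\|^2-\tfrac12\int_0^T|(v-u)\phi| .
\]
In particular, $\xi=0$ only if $v=u$.
\end{lemma}

\begin{proof}
Put $w=v-u$ and $D=\int|w\phi|$. The sign condition gives $\int w\phi=-D$. The path $\eta=\gamma_v*\gamma_u^{-1}$ satisfies $\eta^{-1}\dot\eta=wZ_u$.

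Let $I_i$ be the interval of times whose nearest switching time is $t_i$, and let $Z^*=Z_u(t_i)$ on $I_i$. The zeros of $\phi$ are simple, so $\|Z_u-Z^*\|\le C|\phi|$. Let $\eta^*$ be the lift of $\int wZ^*$. Then $\eta^*(T)$ is the product of the elements $\alpha_iZ_u(t_i)$, where $\alpha_i=\int_{I_i}w$. The path $\kappa=\eta*(\eta^*)^{-1}$ satisfies
\[
\kappa^{-1}\dot\kappa=w\Ad_{\eta^*}(Z_u-Z^*),\qquad \Ad_{\eta^*}=1+O(\ep).
\]
Since $D=O(\ep)$, this gives $\kappa(T)=\int w(Z_u-Z^*)+O(\ep D)$. Since also $\|\alpha\|\le\ep$, we obtain
\begin{equation}\label{eq:xi}
\xi=\kappa(T)*\eta^*(T)=\int_0^TwZ_u+O\big(\|\alpha\|^2+\ep D\big).
\end{equation}

In particular $\sum\alpha_iZ_u(t_i)=\xi+O(D+\ep\|\alpha\|)$. For small $\ep$, linear independence gives $\|\alpha\|\le C(\|\xi\|+D)$. Applying $\lambda$ to \eqref{eq:xi} now yields $\lambda(\xi)=-D+O(\|\xi\|^2+\ep D)$, which proves the lemma.
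\end{proof}

\begin{lemma}\label{lem:compact}
Let $u$ be a rigid staircase on $[0,T]$.
\begin{enumerate}[label=(\alph*)]
\item If $v_n$ are controls with $\gamma_{v_n}(T)\to\gamma_u(T)$, then $v_n\to u$ in $L^1[0,T]$ and $\gamma_{v_n}\to\gamma_u$ uniformly.
\item If $u^{\tau_1}$ is certified for some $\tau_1>0$, then $u$ is extendable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lifts}(b), weak-$*$ convergence of controls implies uniform convergence of paths. So rigidity forces $v_n\to u$ weak-$*$, and then $\int|v_n-u|=\int(v_n-u)(1-2u)\to0$. This proves (a).

In (b), the functional that certifies $u^{\tau_1}$ also certifies $u^\tau$ for $\tau<\tau_1$. Suppose that $\tau_n\to0$, and that $v_n\ne u^{\tau_n}$ is a control on $[0,T+\tau_n]$ with the same endpoint as $u^{\tau_n}$. By (a), $v_n\to u$ in $L^1[0,T]$. Continue $v_n$ by $u^{\tau_1}$ on $[T+\tau_n,T+\tau_1]$. The resulting controls differ from $u^{\tau_1}$, converge to it in $L^1$, and have the same endpoint as it. This contradicts Lemma \ref{lem:barrier}.
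\end{proof}

\subsection{Adding a side}

\begin{lemma}\label{lem:addside}
A staircase with one side is extendable. If $u$ is extendable and $W(u^\tau)\ne W(u)$, then $u^\tau$ is extendable for all sufficiently small $\tau>0$.
\end{lemma}

\begin{proof}
A constant control $u\in\{0,1\}$ on $[0,T]$ is rigid, as one sees by projecting to $V_1$. If $\lambda$ vanishes on $V_j$ for $j\ge3$, then \eqref{eq:Zprime} gives $\phi(t)=\lambda(Z)+t\lambda([X,Y])$ along any staircase. We may thus arrange that $\phi(t)=\pm(T-t)$, with the sign required by $u$. This certifies $u^\tau$, and Lemma \ref{lem:compact}(b) applies.

Now let $u$ be extendable, with functional $\lambda$. Choose $\nu\in\fg^*$ that vanishes on $W(u)$ but not on $W(u^\tau)$. At time $T+t$ on the new side, $\lambda\circ Z_{u^\tau}$ and $\nu\circ Z_{u^\tau}$ are polynomials $\phi(t)$ and $\psi(t)$, independent of $\tau$. The first has a simple zero at $t=0$. The second is non-zero, and vanishes to order at least two at $t=0$ because $Z_{u^\tau}$ is $C^1$. So $q=\psi/\phi$ vanishes at $0$, and $q'\ne0$ on some interval $(0,\tau_1)$.

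For $\tau<\tau_1$ small, put $\tilde\lambda=\lambda-\nu/q(\tau)$. The function $\tilde\lambda\circ Z_{u^\tau}$ agrees with $\lambda\circ Z_u$ on $[0,T]$, and on the new side it equals
\[
\phi(t)\big(1-q(t)/q(\tau)\big).
\]
This has the sign of $\phi$ on $(0,\tau)$ and simple zeros at $0$ and $\tau$. If we append one more short side, the function remains $C^1$, so it changes sign at $T+\tau$ as required. The vector $Z_{u^\tau}(T+\tau)$ is not killed by $\nu$, so it is independent of the vectors at the earlier switching times. Thus $\tilde\lambda$ certifies a short extension of $u^\tau$. Since $u^\tau$ is rigid, Lemma \ref{lem:compact}(b) finishes the proof.
\end{proof}

It remains to see that each new side enlarges $W$. Let $r_m$ be the largest value of $\dim W(u)$ among staircases with $m$ sides that begin with $u=0$. The space $W(u)$ is spanned by finitely many vectors that are polynomial in the side lengths, with rational coefficients in a basis of iterated brackets of $X$ and $Y$. Hence $r_m$ is attained whenever the side lengths are algebraically independent over $\Q$.

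\begin{lemma}\label{lem:growth}
If $r_m<\dim\fh_0$, then $r_{m+1}>r_m$.
\end{lemma}

\begin{proof}
By our standing assumption, either $\fh$ is metabelian, or it is free nilpotent on $X,Y$.

Suppose that $\fh$ is metabelian. Take $u$ with $m$ sides and $\dim W(u)=r_m$, and a non-zero $\nu\in\fh_0^*$ that vanishes on $W(u)$. The operators $\ad X$ and $\ad Y$ commute on $[\fh,\fh]$. Consider the polynomial
\[
Q(x,y)=\nu\big(e^{x\ad X+y\ad Y}[X,Y]\big).
\]
It is non-zero, for otherwise $\nu$ would kill $[\fh,\fh]$ as well as $Z=Z_u(0)$. By \eqref{eq:Zprime}, the derivative of $\nu\circ Z_{u^\tau}$ is the value of $Q$ at the projection $xX+yY$ of the path. Now $Q$ vanishes identically on only finitely many lines parallel to the axes. So we can change the length of the last side of $u$, which does not affect $W(u)$, until the next side lies on none of these lines. Then $W(u^\tau)\ne W(u)$.

In the free case an automorphism exchanges $X$ and $Y$, so the ranks $r_m$ are the same for staircases that begin with $u=1$. Suppose that $r_{m+1}=r_m$, and take any staircase with algebraically independent side lengths. Apply this equality to each block of $m+1$ consecutive sides. We find that every side after the $m$-th contributes only vectors in the span of the preceding $m$ sides. Hence $r_{m'}=r_m$ for all $m'\ge m$.

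Now take $u$ on $[0,T]$ with $\dim W(u)=r_m$. No continuation of $u$ enlarges $W(u)$. So $W(u)$ contains $\Ad_{\gamma_u(T)}\Ad_\eta Z$ whenever $\eta$ is a product of positive multiples of $X$ and $Y$. By polynomiality the same holds for arbitrary real multiples, that is, for all $\eta\in\fh$. These vectors span $\fh_0$, so $r_m=\dim\fh_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:staircase}]
Start with one side on which $u=0$. As long as the staircase is not full, add a sufficiently short side, keeping all lengths algebraically independent. By Lemmas \ref{lem:addside} and \ref{lem:growth}, each step preserves extendability and increases $\dim W$.
\end{proof}

\section{Correcting a word}\label{sec:correct}

In this section we show that a word which follows a full staircase can be modified cheaply so as to reach a prescribed nearby element exactly. The error is removed one layer at a time by inserting pairs of mutually inverse elements. In the continuous setting this device is used by Hakavuori and Le Donne \cite{HLD}.

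\subsection{Norms and insertions}
For $v\in\fn_j$ put
\[
\rho_j(v)=n^j\delta_{1/n}v,\qquad \|v\|_j=\|\rho_j(v)\| .
\]
These depend on $n$. The following hold uniformly in $n$, the last for $|p|=O(n)$:
\begin{equation}\label{eq:norms}
\begin{gathered}
\|v\|_{j+1}=n\|v\|_j\quad(v\in\fn_{j+1}),\\
\|[v,v']_\fn\|_{j+j'}\le C\|v\|_j\|v'\|_{j'},\qquad \|\Ad_pv\|_j\le C\|v\|_j .
\end{gathered}
\end{equation}

Fix a full staircase $u$ on $[0,T]$, write $\gamma=\gamma_u$, and fix a finite set $\Phi\subset N$. Suppose that for each large $n$ we are given a walk $p_0=1,p_1,\dots,p_{\lfloor nT\rfloor}$ in $N$ with steps $p_l^{-1}p_{l+1}\in\Phi$. We say that these walks \emph{follow $u$} if
\[
\max_l\|\delta_{1/n}p_l-\gamma(l/n)\|\to0\qquad(n\to\infty).
\]

An \emph{insertion} is a pair $(l,f)$, where $l$ is a position on the walk and $f\in N$. A \emph{system} is a finite list of insertions $(l_i,f_i)$ with $l_1\le l_2\le\cdots$. Its \emph{value}, \emph{sum} and \emph{size} are, respectively,
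\[
\Pi=\prod_i p_{l_i}f_ip_{l_i}^{-1}\in N,\qquad \Sigma=\sum_i\Ad_{p_{l_i}}f_i\in\fn,\qquad \sum_i(|f_i|+1).
\]
Performing the insertions multiplies the endpoint of the walk on the left by $\Pi$.

\begin{prop}\label{prop:correct}
There is a constant $C$, depending on $u$ and $\Phi$ but not on the walks, with the following property. Fix walks that follow $u$, and numbers $1\le M\le K$. For all sufficiently large $n$, every $y\in[H,H]$ with $\|y\|_1\le M$ is the value of a system of size at most
\begin{enumerate}[label=(\alph*)]
\item $CM$, if $b_1(N)=2$;
\item $C(MK^2)^{1/3}$, if $c\le3$, $u$ has at least two sides, and $\dist(\delta_{1/n}p_l,\fh)\le K/n$ for all $l$.
\end{enumerate}
\end{prop}

\subsection{The linear problem}
For $f\in N_j$, let $\bar f$ be its $V_j$-component. For a finite set $F\subset N_j$, let $U(F)\subset\fn_{j+1}$ be the span of the vectors
\[
\frac{d}{dt}\Ad_{\gamma(t)}\bar f=\Ad_{\gamma(t)}[X+u(t)Z,\bar f],
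\]
where $f\in F$ and $t$ is interior to a side.

\begin{lemma}\label{lem:linear}
Let $P:\fn_{j+1}\to U(F)$ be a linear projection. For all large $n$ the following holds. If $R\ge1$ and $\xi\in U(F)$ has norm at most $R$, then there is a system of $2\dim U(F)$ insertions of elements $f^m$, with $f\in F$ and $|m|\le CR$, whose sum satisfies
\[
\Sigma\in\fn_{j+1},\qquad\|P\rho_j(\Sigma)-\xi\|\le CR/n .
\]
Its size is at most $CR^{1/j}$.
\end{lemma}

\begin{proof}
Choose pairs $(s_i,f_i)$ for which the derivatives above, at $t=s_i$ and $f=f_i$, form a basis of $U(F)$. Let $\zeta_i$ be the piecewise linear function with $\zeta_i(l/n)=\rho_j(\Ad_{p_l}f_i)$. Its increments lie in $\fn_{j+1}$. It is $C$-Lipschitz by \eqref{eq:norms}, since $\Ad_sf_i-f_i$ is a bounded element of $\fn_{j+1}$ for $s\in\Phi$. It converges uniformly to $\Ad_{\gamma(t)}\bar f_i$ as $n\to\infty$.

It follows that the continuous maps
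\[
(\ep_i)\longmapsto P\sum_i\big(\zeta_i(s_i+\ep_i)-\zeta_i(s_i)\big)
\]
converge uniformly, near $0$, to a local diffeomorphism onto a neighborhood of $0$ in $U(F)$. The limit depends only on $u$ and $F$. By Brouwer degree, for large $n$ the images contain a ball about $0$ of some fixed radius $\kappa>0$.

Put $m=\lceil R/\kappa\rceil$ and choose $(\ep_i)$ that is mapped to $\xi/m$. Insert $f_i^m$ at position $\lfloor n(s_i+\ep_i)\rfloor$ and $f_i^{-m}$ at position $\lfloor ns_i\rfloor$. Rounding the positions causes an error $O(m/n)$. Finally $|f_i^m|=O(m^{1/j})$.
\end{proof}

We use the lemma for the following sets. Let $F_1=\{a^{-1}b\}$. For $j\geq2$, let $F_j\subset N_j$ project to a basis of the free abelian group $N_j/N_{j+1}$. Since $u$ is full, $\fh_0=\R Z+\Span\{Z_u'(t)\}$, and so
\begin{equation}\label{eq:U1}
U(F_1)=[\fh,\fh].
\end{equation}

\subsection{The non-linear problem}
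The \emph{error} of a system is $e=\Pi^{-1}y\in N$. We start with the empty system and enlarge it in stages $j=1,\dots,c$, adding boundedly many insertions each time. Before stage $j$ the error will satisfy $e\in N_j$ and $\|e\|_j\le R_j$. Here $R_1=M$, and the numbers $R_j\geq1$ do not depend on $n$. The elements $f$ inserted at stage $j$ will lie in $N_j$ and satisfy $\|f\|_j\le CR_j$.

\begin{claim}\label{clm:book}
Let $\Sigma$ be the sum of the insertions added at stage $j$. For large $n$, the new error is
\[
e'=e-\Sigma+\omega,\qquad\text{where }\omega\in\fn_{j+1},\quad\|\omega\|_{j+1}\le CMR_j .
\]
\end{claim}

\begin{proof}
Let $\Pi$ and $\Pi'$ be the old and new values. Then $\Pi^{-1}\Pi'$ is the product of the new factors $\Ad_{p_l}f$, each conjugated by a product $q$ of old factors. By \eqref{eq:norms}, $\|q\|_1\le CM$ for large $n$. So conjugation changes each new factor by an element of $\fn_{j+1}$ of $\|\cdot\|_{j+1}$-norm $O(MR_j)$.

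Now expand $e'=(\Pi^{-1}\Pi')^{-1}e$ by the Baker--Campbell--Hausdorff formula. The bracket terms lie in $\fn_{2j}$, and for large $n$ their $\|\cdot\|_{j+1}$-norm is $O(R_j^2n^{1-j})$. This is $O(M^2)$ if $j=1$ and tends to zero if $j\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correct}]
Every stage has the same form. If $j\ge2$, first insert at position $0$ powers $f^m$, with $f\in F_j$ and $|m|\le CR_j$, whose sum $\Sigma_0$ has the same $V_j$-component as $e$. If $j=1$, then $e=y\in\fn_2$ and we put $\Sigma_0=0$. In both cases $e-\Sigma_0\in\fn_{j+1}$. Next apply Lemma \ref{lem:linear} to $F_j$ and $\xi=P\rho_j(e-\Sigma_0)$. The insertions of this stage have size $O(R_j^{1/j})$, and their total sum $\Sigma$ satisfies
\begin{equation}\label{eq:stage}
e-\Sigma\in\fn_{j+1},\qquad \|P\rho_j(e-\Sigma)\|\le CR_j/n .
\end{equation}

\medskip\noindent\emph{Case (a).}
Here $\fh=\fg$. We claim that $U(F_j)=\fn_{j+1}$ for all $j$. For $j=1$ this is \eqref{eq:U1}. If $U(F_{j-1})=\fn_j$, then the spaces $\Ad_{\gamma(t)}V_j$ span $\fn_j$. Integrating in $t$ shows that they lie in $V_j+U(F_j)$. Since $U(F_j)\subset\fn_{j+1}$, the claim follows.

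Thus $P$ is the identity at each stage, and \eqref{eq:stage} says that $\|e-\Sigma\|_{j+1}\le CR_j$. By Claim \ref{clm:book} we may take $R_{j+1}=CMR_j$. Then $R_j=O(M^j)$, so every stage has size $O(M)$. After stage $c$ the error lies in $\fn_{c+1}=0$.

\medskip\noindent\emph{Case (b).}
Now we must also estimate the components that $P$ discards.

Consider the first stage. The element $y$ is the sum of $\alpha[a,b]_\fn$, with $|\alpha|\le CMn$, and a vector in $\fh\cap V_3$. Hence $\rho_1(y)$ is within $CM/n$ of $[\fh,\fh]$. By \eqref{eq:rescale} and the hypothesis on the walks, $\rho_1(\Ad_{p_l}(a^{-1}b))$ is within $CK/n$ of $\fh$. So $\rho_1(\Sigma)$ is within $CMK/n$ of $\fh\cap\fn_2=[\fh,\fh]$. Together with \eqref{eq:U1} and \eqref{eq:stage}, this gives $\|y-\Sigma\|_2\le CMK$. By Claim \ref{clm:book} we may take $R_2=CMK$.

Consider the second stage. Both directions occur in $u$, so
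\[
U(F_2)=[X,V_2]+[Y,V_2]=:L\subset\fn_3 .
\]
By \eqref{eq:stage} and Claim \ref{clm:book}, the error $e'$ after this stage lies in $N_3$ and satisfies $\|Pe'\|\le CMK^2$.

To bound $e'$ modulo $L$, consider the ideal $\fm=\R X+\R Y+\fn_2$ of $\fn$, and its derived ideal
\[
J=[\fm,\fm]_\fn=\R[a,b]_\fn+L .
\]
We have $y\in J$ and $J\cap\fn_3=L$. All inserted elements lie in $\fm$, which is abelian modulo $J$. The hypothesis on the walks lets us write $p_l=q_lp_l'$ in the group $\fn$, with $q_l\in V_1$, $\|q_l\|\le K$ and $p_l'\in\fm$. Therefore
\[
e'\equiv-\sum\Ad_{p_l}f\equiv-\sum\Ad_{q_l}f\pmod J,
\]
where the sums run over all insertions $(l,f)$ made so far. In the first stage $\|f\|\le CM$. In the second stage $f\in\fn_2$ and $\|f\|\le CMK$. In both cases $\|\Ad_{q_l}f\|\le CMK^2$. So $e'$ is within $CMK^2$ of $J$. As $e'\in\fn_3$, it is within $CMK^2$ of $L$.

We conclude that $\|e'\|\le CMK^2$, so that $|e'|\le C(MK^2)^{1/3}$. Since $e'$ is central, inserting it at position $0$ removes the error. The total size is $O\big(M+(MK)^{1/2}+(MK^2)^{1/3}\big)$, as required.
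\end{proof}

\section{Slopes of horofunctions}\label{sec:slopes}

We now prove Theorem \ref{thm:slopes}. Let $u$ be a full extendable staircase on $[0,T]$, as given by Theorem \ref{thm:staircase}. Exchanging the names of $X$ and $Y$ if necessary, we assume that its last side has direction $X$. Fix $\tau_0>0$ and $\lambda$ such that $u^\tau$ is rigid and certified by $\lambda$ for $0<\tau\le\tau_0$.

Replace each side of $u$ of length $t$ by $a^{\lfloor nt/\ell\rfloor}$ or $b^{\lfloor nt/\ell\rfloor}$, according to its direction. Call the product $w_n$; it ends with a power of $a$. For $0\le\tau\le\tau_0$ and $k\ge1$ put
\[
x_n^\tau=w_n\,b^{\lfloor n\tau/\ell\rfloor},\qquad g_k=a^{-k}b^k .
\]
By \eqref{eq:ab} and Lemma \ref{lem:lifts}, with $u^0=u$,
\begin{equation}\label{eq:xn}
\sigma(x_n^\tau)\le C,\qquad\sigma(x_n^\tau g_k)\le Ck,\qquad \delta_{1/n}x_n^\tau=\gamma_{u^\tau}(T+\tau)+O(1/n).
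\end{equation}

Fix a non-principal ultrafilter $\mathcal U$ on the natural numbers, and define $h_\tau\in\partial(G,S)$ by
\[
h_\tau(g)=\lim_{\mathcal U}\big(|x_n^\tau g|-|x_n^\tau|\big).
\]
Since $\theta(\pi(g_k))=0$, the slope of $h_\tau$ is
\[
s(\tau):=\limsup_{k\to\infty}\frac{h_\tau(g_k)}k=\limsup_{k\to\infty}\frac1k\lim_{\mathcal U}\sigma(x_n^\tau g_k).
\]
In the estimates below, $k$ is fixed first and $n$ is then taken large. The constants $C$ depend on neither.

To compare two parameters $\tau<\tau'$, put $m=\lfloor n\tau'/\ell\rfloor-\lfloor n\tau/\ell\rfloor$ and write
\begin{equation}\label{eq:compare}
x_n^{\tau'}g_k=y\cdot x_n^\tau g_k\cdot b^m,\qquad y=x_n^\tau\,\big(b^mg_kb^{-m}g_k^{-1}\big)\,(x_n^\tau)^{-1}\in[H,H].
\end{equation}
We have $\pi(g_k)=k\ell Z$. By \eqref{eq:rescale} and \eqref{eq:norms}, the vector $\rho_1(b^mg_kb^{-m}g_k^{-1})$ converges to $k\ell(e^{(\tau'-\tau)\ad Y}Z-Z)$. So for large $n$,
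\begin{equation}\label{eq:M}
\|y\|_1\le M:=C(\tau'-\tau)k+1 .
\end{equation}

\begin{claim}\label{clm:small}
$s(\tau')\le C\tau'$ for $0<\tau'\le\tau_0$.
\end{claim}

\begin{proof}
We work in $H$, which has $b_1(H)=2$. Its graded Lie algebra is identified with $\fh$ by $a\mapsto\ell X$, $b\mapsto\ell Y$. Indeed, if $b_1(N)=2$ then $H$ has finite index in $N$. If $c\le3$, the natural map onto $\fh$ is injective in degrees $1$ and $2$ because $[X,Y]\neq0$, and in degree $3$ because $\fn_4=0$.

Take $\tau=0$ in \eqref{eq:compare}. For large $n$, the element $w_ng_kb^m$ is a product of boundedly many positive powers of $a$ and $b$. The prefixes of this positive word, each repeated $\ell$ times, form walks in $H$ that follow $u$. The bound \eqref{eq:M} also holds for the norms of $H$. So Proposition \ref{prop:correct}(a), with $H$ in place of $N$, expresses $y$ as the value of a system of size $O(M)$.

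Each insertion splits at most one of the powers in two. Subadditivity of slack and \eqref{eq:ab} now give $\sigma(x_n^{\tau'}g_k)\le C(\tau'k+1)$.
\end{proof}

\begin{claim}\label{clm:positive}
$s(\tau_0)>0$.
\end{claim}

\begin{proof}
Put $T_0=T+\tau_0$, $x=x_n^{\tau_0}g_k$ and $K=\sigma(x)+1$. Then $K\le Ck$ and $|x|=nT_0+O(K)$. Take the control given by Lemma \ref{lem:shadow}, and truncate or extend it to a control $v$ on $[0,T_0]$. Then $\gamma_v(T_0)=\delta_{1/n}x+O(K/n)$.

We have $\delta_{1/n}g_k=k\ell Z/n+O_k(n^{-2})$. By \eqref{eq:rescale} and \eqref{eq:xn}, for large $n$,
\[
\xi:=\gamma_v(T_0)*\gamma_{u^{\tau_0}}(T_0)^{-1}=\frac{k\ell}{n}\,Z_{u^{\tau_0}}(T_0)+O(K/n).
\]
By Lemma \ref{lem:compact}(a), $v\to u^{\tau_0}$ in $L^1$ as $n\to\infty$. Hence Lemma \ref{lem:barrier} gives $\lambda(\xi)\le Ck^2/n^2$.

The last side of $u^{\tau_0}$ has direction $Y$, so $\phi_0=\lambda(Z_{u^{\tau_0}}(T_0))$ is positive. Multiplying by $n$, we obtain $k\ell\phi_0\le C(\sigma(x)+1)$ for all large $n$. Thus $s(\tau_0)\ge\ell\phi_0/C$.
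\end{proof}

By these two claims we may fix $\tau_1\in(0,\tau_0)$ with $s(\tau_1)<s(\tau_0)$.

\begin{claim}\label{clm:nojump}
$s(\tau')\le s(\tau)+C(\tau'-\tau)^{1/3}$ whenever $\tau_1\le\tau<\tau'\le\tau_0$.
\end{claim}

\begin{proof}
Let $x=x_n^\tau g_k$, and let $(p_l)$ be the walk in $N$ of a geodesic from $1$ to $x$. By Lemma \ref{lem:shadow} and \eqref{eq:xn}, the rescaled walk stays within $K/n$ of the path of a control, where $K=Ck$. In particular $\dist(\delta_{1/n}p_l,\fh)\le K/n$. We take this $C$ so large that $K\geq M$.

The endpoints of these controls converge to the endpoint of $u^\tau$, which is rigid. By Lemma \ref{lem:compact}(a), the rescaled walks converge uniformly to $\gamma_{u^\tau}$. So their initial segments follow the staircase $u^{\tau_1/2}$. This staircase is full, has at least two sides, and does not depend on $\tau$, $\tau'$ or $k$.

By Proposition \ref{prop:correct}, for large $n$ the element $y$ of \eqref{eq:compare} is the value of a system of size $O((MK^2)^{1/3})$. In the Cayley graph, an insertion $(l,f)$ is performed by reading a word for $r_l^{-1}fr_l$ at the $l$-th vertex $p_lr_l$ of the geodesic. This adds at most $|f|+C$ to the length. Since $\pi(y)=0$, we get $\sigma(yx)\le\sigma(x)+C(MK^2)^{1/3}$. By \eqref{eq:compare} and \eqref{eq:ab},
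\[
\sigma(x_n^{\tau'}g_k)\le\sigma(x_n^\tau g_k)+C\big((\tau'-\tau)k+1\big)^{1/3}k^{2/3}.
\]
Take the limit along $\mathcal U$, divide by $k$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Let $s(\tau_1)<r<s(\tau_0)$, and put
\[
\tau_*=\sup\{\tau\in[\tau_1,\tau_0]:s(\tau)\le r\}.
\]
Claim \ref{clm:nojump} gives $s(\tau_*)\le r$, so $\tau_*<\tau_0$. For $\tau_*<\tau'\le\tau_0$ we have
\[
r<s(\tau')\le s(\tau_*)+C(\tau'-\tau_*)^{1/3}.
\]
Letting $\tau'\to\tau_*$ shows that $s(\tau_*)=r$. Thus every number in the interval $(s(\tau_1),s(\tau_0))$ is the slope of a horofunction.
\end{proof}

Horofunctions with different slopes differ by an unbounded function, and there are at most continuum many integer-valued functions on $G$. This proves Corollary \ref{cor:reduced}, Theorem \ref{thm:ranktwo} and Theorem \ref{thm:dichotomy}(b).

\appendix
\section{Virtually abelian groups}

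We prove Theorem \ref{thm:dichotomy}(a). The abelian case is contained in \cite{Dev}. We use two classical facts. First, the set of letter counts of a regular language is semilinear \cite{Par}, and hence definable in Presburger arithmetic \cite{GS}. Second, by quantifier elimination, every definable subset of $\Z^d$ is a Boolean combination of finitely many linear inequalities and congruences with integer coefficients.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(a)]
Let $\Z^d\lhd G$ have finite index, and let $r$ be a coset representative. For $x\in\Z^d$, we have $|xr|\le m$ exactly when the finite graph of \S\ref{subsec:polytope} has a path of length at most $m$, from the trivial coset to the coset of $r$, with label sum $x$. These paths form a regular language in the edges. So the function $x\mapsto|xr|$ is definable. Hence so is each of the finitely many sets
\[
\{x\in\Z^d:|xrs|-|xr|=\ep\},\qquad s\in S,\quad\ep\in\{-1,0,1\}.
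\]
Let $\lambda_1,\dots,\lambda_m$ be the linear forms that occur in their descriptions, and let $q$ be a common modulus for the congruences.

Let $h$ be a horofunction. After passing to a subsequence, it is the limit along a sequence $x_nr_0$ for which $r_0$ is fixed, $x_n\in\Z^d$ is constant modulo $q$, and each $\lambda_i(x_n)$ converges in $\Z\cup\{\pm\infty\}$. Given $g\in G$, write $r_0g=yr$ with $y\in\Z^d$. Then $h(gs)-h(g)$ is the eventual value of $|(x_n+y)rs|-|(x_n+y)r|$. This value is determined by $r_0$, the residue of $x_n$, and the limits of the $\lambda_i(x_n)$. These data therefore determine $h$, and they range over a countable set.
\end{proof}

\end{document}
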